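\documentclass[a4paper,12pt]{article}

\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\setenumerate[1]{label={(\arabic*)},leftmargin=*}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bP}{b\mathcal{P}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary construction of the stochastic integral
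with respect to cylindrical semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of Fonseca-Mora's existence theorem for the stochastic
integral with respect to a cylindrical semimartingale, in its two forms. For
tensor integrands over a locally convex space, the theorem follows from the
contraction property of \'Emery's metric. For weakly predictable bounded
processes in a nuclear space, it follows by averaging over random signs. The
second argument uses no topological tensor products and works in every nuclear
space. It also gives continuity in \'Emery's topology itself, so the ``good
integrator'' property is automatic. An example shows that the convexification
step of the original construction, which we avoid, is not valid in general.
\end{abstract}

\emph{MSC2020 subject classifications.} Primary 60H05; Secondary 60B11, 60G20,
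60G48.

\section{Introduction}

A cylindrical semimartingale over a locally convex space $\Phi$ is a linear map
$X$ from $\Phi$ into the space $S^0$ of real semimartingales. This model covers
many of the noises used in stochastic partial differential equations, among them
cylindrical Brownian motions and cylindrical L\'evy processes. If
$h_1,\dots,h_n$ belong to the space $\bP$ of bounded predictable processes, the
integral of $\sum_k h_k\phi_k$ with respect to $X$ has to be
$\sum_k h_k\cdot X(\phi_k)$. The problem is to go beyond finite sums.

\"Ust\"unel \cite{Ustunel} did this for a class of nuclear spaces with nuclear
dual, by reduction to semimartingales in Hilbert spaces. The general theory is
due to Fonseca-Mora \cite{FM}. Its main result, the existence of the integral,
comes in two forms. For any locally convex $\Phi$, the integral extends
continuously to a completed tensor product $\Phi\,\widehat{\otimes}_\nu\,\bP$
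(\cite{FM}, Theorem 3.3). For a complete, barrelled, nuclear $\Phi$, it extends
to all weakly predictable $\Phi$-valued processes that are bounded or locally
bounded (\cite{FM}, Theorems 4.10 and 5.8).

In \cite{FM} the second form is derived from the first by convexifying the
topologies and then identifying a projective tensor product with a space of
processes. Continuity is therefore asserted only for the convexified topology of
$S^0$. When it holds for \'Emery's topology, $X$ is called a \emph{good
integrator}. Whether this is always so is left open in Section 4.2 of \cite{FM},
and again in \cite{FMucp,FMvector}, which use the same construction.

The purpose of this article is to prove both forms directly.
Section \ref{secPre} lists the standard facts that we use. In Section
\ref{secLC} we obtain the first form (Theorem \ref{thmLC}) in a few lines, from
the fact that integrating a process bounded by $1$ does not increase \'Emery's
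distance to zero.

In Section \ref{secNuc} we prove the second form (Theorem \ref{thmNuc} and
Corollary \ref{corLoc}), without using the first. The idea is that a finite sum
of products is an average of single products: if $r_1,\dots,r_n$ are independent
random signs, then
\[
\sum_i h_i\cdot X(\phi_i)
=\Exp_r\Big[\Big(\sum_i r_ih_i\Big)\cdot X\Big(\sum_i r_i\phi_i\Big)\Big].
\]
Nuclearity provides a basis in which both random sums are controlled,
independently of $n$. An average of small semimartingales need not be small,
since $S^0$ is not locally convex in general. Here, however, we average a
polynomial of degree two in the signs, and such a polynomial is at least half as
large as its mean with probability bounded below. The argument needs neither
completeness nor barrelledness of $\Phi$, and it answers the question on good
integrators affirmatively.

Section \ref{secFinal} contains a comparison with earlier work and two
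corrections to \cite{FM}. The uniqueness in Theorem 4.10 there has to be
understood in \'Emery's topology, or else modulo the closure of zero, because
the convexified topology need not be Hausdorff. The intermediate Theorem 3.9
there is false as stated; we give a counterexample and prove a corrected
version.

\section{Preliminaries}\label{secPre}

\subsection{Nuclear Spaces and Tensor Products}

Vector spaces are real, and $\Phi$ is a Hausdorff locally convex space with dual
$\Phi'$. A seminorm $p$ is \emph{Hilbertian} if it comes from a positive
semidefinite symmetric bilinear form. We then write $\Phi_p$ for the Hilbert
space obtained by completing $\Phi/\ker p$, with inner product
$\inner{\cdot}{\cdot}_p$ and norm again denoted by $p$. The canonical maps are
$i_p:\Phi\to\Phi_p$ and, for $p\le q$, $i_{p,q}:\Phi_q\to\Phi_p$.

The space $\Phi$ is \emph{nuclear} if the unit balls of its continuous
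Hilbertian seminorms form a base of neighborhoods of zero, and every such
seminorm $p$ is dominated by another one, $q$, for which $i_{p,q}$ is
Hilbert--Schmidt. After multiplying $q$ by a constant, the Hilbert--Schmidt norm
of $i_{p,q}$ is at most $1$. In that case we write $p\prec q$.

If $E$ is a normed space, the vector topology $\nu$ on $\Phi\otimes E$ has as a
base of neighborhoods of zero the sets
\begin{equation}\label{eqNu}
\bigcup_{n\ge1}\ \sum_{i=1}^n U_i\otimes V_i,
\qquad U_i\otimes V_i=\{\phi\otimes h:\phi\in U_i,\ h\in V_i\},
\end{equation}
where $(U_i)$ and $(V_i)$ are sequences of neighborhoods of zero in $\Phi$ and
$E$. The completion is denoted by $\Phi\,\widehat{\otimes}_\nu\,E$. This
topology appears only in Theorem \ref{thmLC}.

We use the usual extension principle: a continuous linear map from a dense
subspace of a topological vector space into a complete Hausdorff topological
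vector space has exactly one continuous extension, and this extension is linear
(\cite{Treves}, Chapter 5).

\subsection{Real-Valued Semimartingales}

Fix a complete probability space $(\Omega,\mathcal{F},\Prob)$ and a filtration
$(\mathcal{F}_t)_{t\ge0}$ satisfying the usual conditions. The space $\bP$
carries the norm $\norm{h}_u=\sup_{t,\omega}\abs{h_t(\omega)}$. For $h\in\bP$
and $z\in S^0$, the ordinary stochastic integral is written $h\cdot z$, with
$(h\cdot z)_0=h_0z_0$. It is bilinear and satisfies
\begin{equation}\label{eqScalar}
g\cdot(h\cdot z)=(gh)\cdot z,\qquad
z^\tau=\one_{[0,\tau]}\cdot z,\qquad
(h\cdot z)^c=h\cdot z^c ,
\end{equation}
where $g\in\bP$, $\tau$ is a stopping time, and $z^c$ is the continuous local
martingale part of $z$ (\cite{CE}, Chapter 12). Put
\[
\norm{z}_{ucp}=\sum_{N\ge1}2^{-N}\,
\Exp\Big(1\wedge\sup_{t\le N}\abs{z_t}\Big),
\qquad
\norm{z}_{S^0}=\sup_{g\in\bP,\ \norm{g}_u\le1}\norm{g\cdot z}_{ucp}.
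\]
By dominated convergence and a monotone class argument, the supremum is the same
if $g$ ranges only over simple predictable processes. The functional
$\norm{\cdot}_{S^0}$ is subadditive and defines \emph{\'Emery's topology}. With
it, $S^0$ is a complete metrizable topological vector space, and $z\mapsto z^c$
is continuous \cite{Emery}. The first identity in \eqref{eqScalar} gives the
contraction property
\begin{equation}\label{eqContr}
\norm{h\cdot z}_{S^0}\le\norm{z}_{S^0}\qquad\text{whenever }\norm{h}_u\le1 .
\end{equation}
In particular the maps $z\mapsto z^\tau$ and $z\mapsto g\cdot z$, $g\in\bP$, are
continuous.

\section{The Stochastic Integral in Locally Convex Spaces}\label{secLC}

The only condition on the integrators is the following.

\begin{assumption}\label{assX}
Every cylindrical semimartingale $X:\Phi\to S^0$ considered below is continuous.
\end{assumption}

The standing Assumption 3.1 of \cite{FM} asks for continuity in a weaker
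topology on $\Phi$, so it implies ours. The maps $X^c(\phi)=X(\phi)^c$ and
$X^\tau(\phi)=X(\phi)^\tau$ are again linear and continuous.

By bilinearity, the formula
\begin{equation}\label{eqElem}
I\Big(\sum_{k=1}^n\phi_k\otimes h_k\Big)=\sum_{k=1}^n h_k\cdot X(\phi_k)
\end{equation}
defines a linear map $I:\Phi\otimes\bP\to S^0$. The next statement is Theorem
3.3 of \cite{FM}, together with Proposition 3.7 and Theorem 3.8 there.

\begin{theorem}\label{thmLC}
The map $I$ has a unique continuous linear extension $H\mapsto\int H\,dX$ from
$\Phi\,\widehat{\otimes}_\nu\,\bP$ into $S^0$. The integral is linear in $X$,
and $(\int H\,dX)^c=\int H\,dX^c$ and $(\int H\,dX)^\tau=\int H\,dX^\tau$ for
every stopping time $\tau$.
\end{theorem}

\begin{proof}
Given $\epsilon>0$, let $U_i=\{\phi:\norm{X(\phi)}_{S^0}\le2^{-i}\epsilon\}$ and
let every $V_i$ be the unit ball of $\bP$. By \eqref{eqContr} and subadditivity,
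$\norm{I(H)}_{S^0}\le\epsilon$ on the set \eqref{eqNu}. Thus $I$ is continuous
and the extension principle applies. In each asserted identity, both sides are
continuous and linear in $H$. They agree for $H=\phi\otimes h$ by bilinearity
and \eqref{eqScalar}, hence for all $H$.
\end{proof}

\section{The Stochastic Integral in Nuclear Spaces}\label{secNuc}

In this section $\Phi$ is an arbitrary nuclear space.

\subsection{Bounded Integrands}

\begin{definition}
The space $\bP(\Phi)$ consists of the maps $H:\R_+\times\Omega\to\Phi$ such that
$\inner{f}{H}\in\bP$ for all $f\in\Phi'$. Its topology is given by the seminorms
\[
\norm{H}_p=\sup_{t,\omega}p(H_t(\omega)),
\]
where $p$ is a continuous Hilbertian seminorm on $\Phi$. A process
$\sum_{k=1}^nh_k\phi_k$, with $h_k\in\bP$ and $\phi_k\in\Phi$, is called
\emph{elementary}.
\end{definition}

These seminorms are finite because the range of $i_pH$ is weakly bounded, hence
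bounded, in the Hilbert space $\Phi_p$. If the $\phi_k$ are linearly
independent, then $\sum_kh_k\phi_k=0$ forces every $h_k$ to vanish. So the
elementary processes form a copy of the algebraic tensor product
$\Phi\otimes\bP$, and \eqref{eqElem} defines $I$ on them.

\begin{theorem}\label{thmNuc}
There is a unique continuous linear map $H\mapsto\int H\,dX$ from $\bP(\Phi)$
into $S^0$ that agrees with $I$ on elementary processes. For all
$H\in\bP(\Phi)$:
\begin{enumerate}
\item $(\int H\,dX)^c=\int H\,dX^c$;
\item $(\int H\,dX)^\tau=\int H\one_{[0,\tau]}\,dX=\int H\,dX^\tau$ for every
stopping time $\tau$;
\item $\int H\,dX$ is linear in $X$;
\item $g\cdot\int H\,dX=\int gH\,dX$ for every $g\in\bP$.
\end{enumerate}
\end{theorem}

We have to show that $I$ is continuous on the elementary processes and that
these are dense. The first lemma is our substitute for local convexity of $S^0$.
We write $\Prob_r$ and $\Exp_r$ for the uniform probability and the average over
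$r\in\{-1,1\}^n$.

\begin{lemma}\label{lemDiag}
For any $z_{ij}\in S^0$, $1\le i,j\le n$,
\[
\Big\|\sum_iz_{ii}\Big\|_{S^0}
\le288\;\Exp_r\Big\|\sum_{i,j}r_ir_jz_{ij}\Big\|_{S^0}.
\]
\end{lemma}

\begin{proof}
Bonami's inequality \cite{Bonami} says that
$\Exp_rQ^4\le9^d(\Exp_rQ^2)^2$ for a real polynomial $Q(r)$ of degree at most
$d$. We recall the standard induction on $n$ (\cite{ODonnell}, Section 9.1).
The case of constant $Q$ is trivial. Otherwise write $Q=A+r_nB$, where $A$ and
$B$ do not involve $r_n$ and have degrees at most $d$ and $d-1$. With
$a=\Exp_rA^2$ and $b=\Exp_rB^2$, we have $\Exp_rQ^2=a+b$, and Cauchy--Schwarz
and the induction hypothesis give
\[
\Exp_rQ^4=\Exp_rA^4+6\,\Exp_r(A^2B^2)+\Exp_rB^4\le9^d(a^2+2ab+b^2).
\]

Now let $d=2$ and $\sigma=(\Exp_rQ^2)^{1/2}$. By Cauchy--Schwarz again,
\[
\tfrac34\sigma^2\le\Exp_r\big(Q^2\one_{\{\abs{Q}\ge\sigma/2\}}\big)
\le9\sigma^2\,\Prob_r(\abs{Q}\ge\sigma/2)^{1/2}.
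\]
Hence $\Prob_r(\abs{Q}\ge\sigma/2)\ge1/144$, which is also true if $\sigma=0$.
Since $\sigma\ge\abs{\Exp_rQ}$,
\begin{equation}\label{eqPZ}
1\wedge\abs{\Exp_rQ}\le288\;\Exp_r(1\wedge\abs{Q}).
\end{equation}

Fix $g\in\bP$ with $\norm{g}_u\le1$. For each $(t,\omega)$ apply \eqref{eqPZ} to
$Q(r)=\sum_{i,j}r_ir_j(g\cdot z_{ij})_t(\omega)$, whose mean is
$\sum_i(g\cdot z_{ii})_t(\omega)$. A supremum of averages is at most the average
of the suprema. So taking the supremum over $t\le N$, then the expectation, and
then the weighted sum over $N$, we get
\[
\Big\|g\cdot\sum_iz_{ii}\Big\|_{ucp}
\le288\;\Exp_r\Big\|g\cdot\sum_{i,j}r_ir_jz_{ij}\Big\|_{ucp}
\le288\;\Exp_r\Big\|\sum_{i,j}r_ir_jz_{ij}\Big\|_{S^0}.
\]
It remains to take the supremum over $g$.
\end{proof}

\begin{proposition}\label{propCont}
For every $\epsilon>0$ there is a continuous Hilbertian seminorm $s$ on $\Phi$
such that $\norm{I(H)}_{S^0}\le864\,\epsilon$ for all elementary $H$ with
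$\norm{H}_s\le1$.
\end{proposition}

\begin{proof}
Choose continuous Hilbertian seminorms $p\prec q\prec s$ such that
$\norm{X(\phi)}_{S^0}\le\epsilon$ whenever $p(\phi)\le1$. Splitting any $\phi$
into $\lfloor p(\phi)\rfloor+1$ equal parts gives
$\norm{X(\phi)}_{S^0}\le\epsilon(1+p(\phi))$. By \eqref{eqContr}, for all
$h\in\bP$ and $\phi\in\Phi$,
\begin{equation}\label{eqOne}
\norm{h\cdot X(\phi)}_{S^0}\le\big\|X(\norm{h}_u\phi)\big\|_{S^0}
\le\epsilon\big(1+\norm{h}_u\,p(\phi)\big).
\end{equation}

Let $H$ be elementary with $\norm{H}_s\le1$. It takes values in a
finite-dimensional subspace of $\Phi$. Choose a basis $\phi_1,\dots,\phi_n$ of
this subspace whose first $m$ vectors are $q$-orthonormal and whose other
vectors lie in $\ker q$. Write $H=\sum_ih_i\phi_i$ with $h_i\in\bP$. Multiplying
the vectors in $\ker q$ by a large constant, we may assume that
$\sum_{i>m}\norm{h_i}_u\le1$. For $i\le m$,
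\[
h_i=\inner{i_qH}{i_q\phi_i}_q=\inner{i_sH}{v_i}_s,
\qquad\text{where } v_i=i_{q,s}^*\,i_q\phi_i\in\Phi_s .
\]
Both $i_{p,q}$ and the Hilbert space adjoint $i_{q,s}^*$ have Hilbert--Schmidt
norm at most $1$, and $p(\phi_i)=0$ for $i>m$. Therefore
$\sum_{i\le n}p(\phi_i)^2\le1$ and $\sum_{i\le m}s(v_i)^2\le1$.

Put $\phi^r=\sum_{i\le n}r_i\phi_i$, $h^r=\sum_{i\le n}r_ih_i$ and
$v^r=\sum_{i\le m}r_iv_i$. Since the signs are orthonormal and
$\norm{H}_s\le1$,
\[
\Exp_r\,p(\phi^r)^2\le1,\qquad
\Exp_r\,s(v^r)^2\le1,\qquad
\norm{h^r}_u\le s(v^r)+1 .
\]
By Cauchy--Schwarz, $\Exp_r[\norm{h^r}_u\,p(\phi^r)]\le2$. Now Lemma
\ref{lemDiag} with $z_{ij}=h_i\cdot X(\phi_j)$, followed by \eqref{eqOne}, gives
\[
\norm{I(H)}_{S^0}\le288\;\Exp_r\norm{h^r\cdot X(\phi^r)}_{S^0}
\le288\,\epsilon\,(1+2). \qedhere
\]
\end{proof}

\begin{lemma}\label{lemDense}
The elementary processes are dense in $\bP(\Phi)$.
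\end{lemma}

\begin{proof}
Let $H\in\bP(\Phi)$, let $p$ be any continuous Hilbertian seminorm, and choose
$q$ with $p\prec q$. The operator $i_{p,q}$ is compact with dense range, and
$i_qH$ is bounded. Hence $\Phi_p$ is separable and the range of $i_pH$ is
totally bounded. So there are $\phi_1,\dots,\phi_n\in\Phi$ such that the sets
$B_k=\{p(H-\phi_k)\le1\}$ cover $\R_+\times\Omega$. These sets are predictable,
because $p(H-\phi_k)^2=\sum_j\inner{i_p(H-\phi_k)}{u_j}_p^2$ for a countable
orthonormal basis $(u_j)$ of $\Phi_p$. With
$A_k=B_k\setminus\bigcup_{j<k}B_j$, we have
$\norm{H-\sum_k\one_{A_k}\phi_k}_p\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmNuc}]
Existence and uniqueness follow from Proposition \ref{propCont}, Lemma
\ref{lemDense} and the extension principle. Every expression in (1)--(4) is a
continuous linear function of $H$ with values in $S^0$. The identities hold for
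$H=h\phi$ by bilinearity and \eqref{eqScalar}, hence for all $H$ by density.
\end{proof}

\begin{remark}
The continuity in Theorem \ref{thmNuc} is the good integrator property of
\cite{FM}, Definition 4.11. That property is a hypothesis of the Riemann
representation, the integration by parts formula and the stochastic Fubini
theorem in \cite{FM}, and of the vector-valued theory in \cite{FMvector}. By
Theorem \ref{thmNuc}, it follows from Assumption \ref{assX} alone.
\end{remark}

\subsection{Locally Bounded Integrands}

Let $\mathcal{P}_{loc}(\Phi)$ be the space of $\Phi$-valued processes $H$, up to
indistinguishability, with two properties. First, $\inner{f}{H}$ is predictable
for each $f\in\Phi'$. Second, there are stopping times $\tau_n\uparrow\infty$
a.s.\ and bounded sets $K_n\subseteq\Phi$ such that, almost surely, $H^{\tau_n}$
takes its values in $K_n$. The usual localization gives Theorem 5.8 of
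\cite{FM}, now for every nuclear space.

\begin{corollary}\label{corLoc}
The integral extends uniquely to a linear map
$\mathcal{P}_{loc}(\Phi)\to S^0$ for which (1)--(4) of Theorem \ref{thmNuc}
remain valid.
\end{corollary}

\begin{proof}
Redefine $H$ as zero on the exceptional null set. The choice of this set does
not affect the integrals below, by (4) applied to the indicator of its
complement. Then $H\one_{[0,\tau_n]}\in\bP(\Phi)$, and by (2) the
semimartingales $Z^n=\int H\one_{[0,\tau_n]}\,dX$ satisfy
$(Z^{n+1})^{\tau_n}=Z^n$. So there is a unique semimartingale $Z$ with
$Z^{\tau_n}=Z^n$ for all $n$, and (2) forces the definition $\int H\,dX=Z$. A
second localizing sequence $(\sigma_n)$ gives the same process up to each time
$\sigma_n\wedge\tau_n$, again by (2), and therefore gives the same process.
Linearity and (1)--(4) follow by stopping along a common localizing sequence.
\end{proof}

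\section{Final Remarks and Comparison With Earlier Work}\label{secFinal}

\subsection{The Convexified Topology}

Nothing in this subsection is needed for the proofs above. Let $(S^0)_{lcx}$ be
$S^0$ with the finest locally convex topology weaker than \'Emery's, and let
$\mathcal{N}$ be the closure of $\{0\}$ in that topology.

\begin{remark}\label{remUnique}
Theorem 4.10 of \cite{FM} asserts that, for $\Phi$ complete, barrelled and
nuclear, $I$ has a unique continuous linear extension
$\bP(\Phi)\to(S^0)_{lcx}$, and that this extension satisfies (1)--(3). The
identity map $S^0\to(S^0)_{lcx}$ is continuous, so Theorem \ref{thmNuc} provides
such an extension. By Lemma \ref{lemDense}, any other differs from it by a map
into $\mathcal{N}$. This proves uniqueness as stated if $\mathcal{N}=\{0\}$ or
if all integrands are elementary.

In every other case that uniqueness statement fails. Indeed, one may add
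$\ell(H)z$ to the integral, where $0\ne z\in\mathcal{N}$ and $\ell\neq0$ is a
linear functional vanishing on elementary processes. Note that
$\mathcal{N}\ne\{0\}$ whenever $\mathcal{F}_1$ has no atoms. To see this,
partition $\Omega$ into sets $A_1,\dots,A_n\in\mathcal{F}_1$ of probability
$1/n$. Then $z=\one_{[1,\infty)}$ is the average of the processes
$n\one_{A_k}z$, and $\norm{n\one_{A_k}z}_{S^0}\le1/n$. So $z$ lies in every
convex neighborhood of zero.
\end{remark}

The proof in \cite{FM} passes through its Theorem 3.9. That theorem states, for
every locally convex $\Phi$, that $I$ extends to a continuous linear map from
the completed projective tensor product $\Phi\,\widehat{\otimes}_\pi\,\bP$ into
$(S^0)_{lcx}$. The following version is true.

\begin{proposition}
For every locally convex $\Phi$, the map
$I:\Phi\otimes_\pi\bP\to(S^0)_{lcx}$ is continuous. It therefore induces a
unique continuous linear map from $\Phi\,\widehat{\otimes}_\pi\,\bP$ into the
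completion of $(S^0)_{lcx}/\mathcal{N}$.
\end{proposition}

\begin{proof}
Let $W$ be a convex neighborhood of zero in $S^0$ and let $V$ be the unit ball
of $\bP$. By \eqref{eqContr}, $I(U\otimes V)\subseteq W$ for some convex
balanced neighborhood $U$ of zero in $\Phi$. Hence $I$ maps the convex hull of
$U\otimes V$, which is a $\pi$-neighborhood of zero, into $W$.
\end{proof}

The completion of the target cannot be omitted, even for a Banach space $\Phi$.

\begin{example}
Let $(c_j)$ be independent standard Cauchy variables and put
$\xi_j=\lfloor c_j\rfloor$. Since $\Exp\abs{\xi_j}=\infty$, the law of large
numbers gives integers $N_1<N_2<\cdots$ with
\begin{equation}\label{eqLLN}
\Prob\Big(\frac1{N_n}\sum_{j\le N_n}\abs{\xi_j}\ge4^n\Big)\ge\frac12 .
\end{equation}
Put $t_n=1-2^{-n}$ for $n\ge0$. For $t_{n-1}\le t<t_n$, let $\mathcal{F}_t$ be
generated by $\xi_1,\dots,\xi_{N_n}$ and the null sets. For $t\ge1$, let
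$\mathcal{F}_t=\mathcal{F}$. Let $\Phi$ be the space $\ell^1$ with unit vectors
$e_{nj}$, where $n\ge1$ and $1\le j\le N_n$, and define
\[
X(a)=\sum_{n\ge1}2^{-n}\eta_n(a)\,\one_{[t_n,\infty)},
\qquad \eta_n(a)=\sum_{j\le N_n}a_{nj}\xi_j .
\]
The variable $\sum_ja_{nj}c_j$ has the law of $c_1\sum_j\abs{a_{nj}}$, and it
differs from $\eta_n(a)$ by at most $\norm{a}_1$. Hence
$\Exp\abs{\eta_n(a)}^{1/2}\le C\norm{a}_1^{1/2}$, and the total variation
$T(a)=\sum_n2^{-n}\abs{\eta_n(a)}$ satisfies
$\Exp\,T(a)^{1/2}\le C'\norm{a}_1^{1/2}$, with absolute constants $C$ and $C'$.
Thus $X(a)\in S^0$ and
\[
\norm{X(a)}_{S^0}\le\Exp(1\wedge T(a))\le C'\norm{a}_1^{1/2}.
\]
So $X$ is continuous. As $\Phi$ is a Banach space, Assumption 3.1 of \cite{FM}
holds too.

The processes $h_{nj}=\operatorname{sgn}(\xi_j)\one_{(t_{n-1},t_n]}$, $j\le N_n$,
are predictable, and
\[
H=\sum_{n\ge1}\frac{2^{-n}}{N_n}\sum_{j\le N_n}e_{nj}\otimes h_{nj}
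\]
converges absolutely in $\Phi\,\widehat{\otimes}_\pi\,\bP$. Suppose that $I$ had
a continuous extension from this space into $(S^0)_{lcx}$, and let $Z$ be the
image of $H$. Each $\mathcal{F}_{t_n}$ is purely atomic. The value of the jump
$\Delta z_{t_n}$ on one of its atoms is a continuous linear functional of
$z\in S^0$, so it is also continuous on $(S^0)_{lcx}$. Applying these
functionals to the integrals of the partial sums of $H$, we find
\[
\Delta Z_{t_n}=\frac{4^{-n}}{N_n}\sum_{j\le N_n}\abs{\xi_j}\quad\text{a.s.}
\]
But $Z$ has a finite left limit at time $1$, so $\Delta Z_{t_n}\to0$ a.s. This
contradicts \eqref{eqLLN}.
\end{example}

Convexification alone therefore does not show that the integral is a
semimartingale. In nuclear spaces, Proposition \ref{propCont} closes this gap.

\subsection{Other Constructions and Sources of the Method}

The existence statements, the classes of integrands and the linearization
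\eqref{eqElem} are taken from \cite{FM}. So are the routine steps of extending
identities by density and of localizing. What we replace is the proof of
continuity and of density. For Theorem \ref{thmLC}, the argument in \cite{FM}
passes to an auxiliary pseudometrizable completion and invokes a joint
continuity theorem for separately continuous bilinear maps. Inequality
\eqref{eqContr} makes both steps unnecessary. For the nuclear case, \cite{FM}
also uses the identification of the convexification of $\nu$ with $\pi$, the
representation of $\Phi\,\widehat{\otimes}_\pi\,\bP$ as a space of operators on
$\Phi'$, reflexivity, and the closed graph theorem. None of these enters Section
\ref{secNuc}.

The good integrator property was known in special cases. These include
integrators satisfying moment conditions (\cite{FM}, Proposition 4.12) and
integrators with a Hilbert space valued semimartingale version \cite{FMvector}.
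In Banach spaces, Kurtz and Protter \cite{KP} make a bound like that of
Proposition \ref{propCont} part of the definition of an integrator, and then
extend the integral by approximation.

The closest relatives of Proposition \ref{propCont} are the radonification
theorems for cylindrical semimartingales on Hilbert spaces. Badrikian and
\"Ust\"unel \cite{BU} and Schwartz \cite{Schwartz} use three Hilbert--Schmidt
operators, and Jakubowski, Kwapie\'n, Raynaud de Fitte and Rosi\'nski
\cite{JKRR} show that one suffices. We use neither these theorems nor
integration in Hilbert spaces. In a nuclear space a second Hilbert--Schmidt
operator is always available, and it is what keeps our estimate short.

The ingredients of that estimate are classical. Combining an auxiliary
randomization with a Hilbert--Schmidt embedding goes back to the proofs of the
Minlos and Sazonov theorems. Recovering a diagonal by averaging over signs is a
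standard device for tensor products of Banach spaces (see \cite{Ryan}, Chapter
2). Inequality \eqref{eqPZ} is the familiar combination of the inequalities of
Bonami and Paley--Zygmund (\cite{ODonnell}, Section 9.1). For related work on
Rademacher sums and bilinear maps with values in spaces that are not locally
convex, see Kalton \cite{Kalton}.

\end{document}
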